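\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}

\title{Area-minimizing surfaces and the sign of the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of O.~Chodosh and M.~Eichmair that an asymptotically flat three-manifold with non-negative scalar curvature is Euclidean if it contains a non-compact area-minimizing boundary. Comparing the surface with two of its translates shows that the mass cannot be positive.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected complete Riemannian three-manifold whose boundary is compact and minimal, or empty. We call $(M,g)$ \emph{asymptotically flat} if its scalar curvature $R$ is integrable and the complement of a compact set is identified with $\{x\in\R^3:|x|>1\}$ in such a way that
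\begin{equation}\label{eqn:AF}
|g_{ij}-\delta_{ij}|+|x|\,|\partial g_{ij}|+|x|^2\,|\partial^2g_{ij}|=O(|x|^{-p})
\end{equation}
for some $p>1/2$. There is no loss in taking $p\leq1$. We write $S_\rho$ for the coordinate sphere $\{|x|=\rho\}$ and $B_\rho$ for the bounded part of $M$ inside it. The \emph{ADM mass} is the Euclidean flux
\begin{equation}\label{eqn:mass}
m=\lim_{\rho\to\infty}\frac1{16\pi}\int_{S_\rho}U\cdot\frac{x}{\rho},\qquad\text{where}\quad U_j=\sum_{i=1}^3(\partial_ig_{ij}-\partial_jg_{ii}).
\end{equation}
Its sign is governed by the following classical result of R.~Schoen and S.-T.~Yau; see also \cite{Bartnik,Lee} for general asymptotics.

\begin{theorem}[Positive mass theorem \cite{SY}]\label{thm:pmt}
If $(M,g)$ is asymptotically flat with $R\geq0$, then either $m>0$ or $(M,g)$ is isometric to Euclidean $\R^3$.
\end{theorem}

The purpose of this note is to give a simple proof of the next theorem, which was conjectured by R.~Schoen. The definition of an area-minimizing boundary is recalled in Appendix \ref{sec:am}.

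\begin{theorem}[O.~Chodosh and M.~Eichmair \cite{CE}, {\cite[Theorem 1.6]{CCE}}]\label{thm:main}
Let $(M,g)$ be an asymptotically flat three-manifold with $R\geq0$. If $(M,g)$ contains a non-compact area-minimizing boundary, then it is isometric to Euclidean $\R^3$.
\end{theorem}

For metrics asymptotic to Schwarzschild, this had been shown by A.~Carlotto \cite{Carlotto}, using only the stability of the surface. In general stability is not enough, since A.~Carlotto and R.~Schoen \cite{CS} have constructed metrics with $R\geq0$ and $m>0$ that are Euclidean on a half-space.

The proof in \cite{CE} builds on ideas of M.~Anderson and L.~Rodr\'iguez \cite{AR} and of G.~Liu \cite{Liu}. It solves Plateau problems in a family of conformally perturbed metrics and passes to two successive limits to obtain a second area-minimizing surface. A separate rigidity theorem shows that the two surfaces bound a flat slab, and a continuity argument extends the slab to all of $M$. The higher-dimensional results of M.~Eichmair and T.~Koerber \cite{EK} and of S.~He, Y.~Shi, and H.~Yu \cite{HSY} also rest on constructing new area-minimizing hypersurfaces in perturbed metrics.

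We use explicit competitors instead. Far out, the given surface is the graph of a function $u$. We translate this graph up and down by $t$. The change in area under one translation may be given by a divergent integral, but the sum of the two changes converges. The divergence theorem shows that this sum equals
\[
-8\pi m\,t+o(t)\qquad\text{as }t\to\infty.
\]
In two dimensions, the translates can be joined back to the original surface at a cost that is bounded independently of $t$. Hence $m\leq0$.

No metric is deformed and no minimal surface is constructed. The slab theorem is not needed, and the boundary of $M$ requires no separate treatment. In exchange, the last line of our proof quotes Theorem \ref{thm:pmt}, which the argument in \cite{CE} does not invoke. Apart from this, we rely only on textbook facts about minimal surfaces.

\section{Tools}

We write $x=(y,z)\in\R^2\times\R$ and $\langle x\rangle=1+|x|$. Fix a smooth function $\chi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For large $\rho$, the logarithmic cut-off $\varphi_\rho(r)=\chi(\log r/\log\rho)$ satisfies
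\begin{equation}\label{eqn:cutoff}
\varphi_\rho=1\ \text{ for } r\leq\rho,\qquad\varphi_\rho=0\ \text{ for } r\geq\rho^2,\qquad|\varphi_\rho'(r)|\leq\frac{C}{r\log\rho}.
\end{equation}
On a surface with quadratic area growth, the Dirichlet energy of $\varphi_\rho(|x|)$ is thus $O(1/\log\rho)$.

The first lemma describes the end of the surface. The step showing that the surface is totally geodesic is the argument of R.~Schoen and S.-T.~Yau \cite{SY}, as adapted by M.~Eichmair and J.~Metzger \cite[Section 6]{EM}. It is also the starting point of \cite{CE}. We include the proof.

\begin{lemma}\label{lem:end}
Let $\Sigma=\partial\Omega$ be a non-compact area-minimizing boundary in an asymptotically flat $(M,g)$ with $R\geq0$. After a rotation of the chart, there are $\rho_0>1$ and $u\in C^\infty(\R^2)$ with
\begin{equation}\label{eqn:slope}
Du=O(\langle y\rangle^{-p})
\end{equation}
such that $\Omega$ coincides with $\{z\leq u(y)\}$ outside $B_{\rho_0}$.
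\end{lemma}

\begin{proof}
The surface $\Sigma$ has quadratic area growth and its blow-downs are planes of multiplicity one; see Lemma \ref{lem:blowdown}. For large $\rho$, it therefore meets $S_\rho$ almost orthogonally in a single closed curve $\Gamma_\rho$ of length $O(\rho)$, whose total geodesic curvature in $\Sigma$ tends to $2\pi$. In particular, $\Sigma$ has exactly one unbounded component $\Sigma_0$. Since $\Sigma_0\cap\bar B_\rho$ is connected and has non-empty boundary, its Euler characteristic is at most $1$. By the Gauss--Bonnet formula, the Gauss curvature $K$ satisfies
\[
\limsup_{\rho\to\infty}\int_{\Sigma_0\cap B_\rho}K\leq0.
\]
Let $\nu$ be the unit normal pointing out of $\Omega$ and let $h$ be the second fundamental form. Note that $\Ric=O(|x|^{-2-p})$ is integrable on $\Sigma_0$. Testing the stability inequality with $\varphi_\rho(|x|)$ and letting $\rho\to\infty$ gives
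\[
\int_{\Sigma_0}\big(|h|^2+\Ric(\nu,\nu)\big)\leq0.
\]
By the Gauss equation, $|h|^2+\Ric(\nu,\nu)+K=\frac12(R+|h|^2)$. Adding the two inequalities, we find that $h=0$.

Thus $\nu$ is parallel along $\Sigma_0$, so its components in the chart have tangential derivatives of size $O(|x|^{-1-p})$. Integrating along the curves $\Gamma_\rho$ and along the gradient lines of $|x|$ in $\Sigma_0$, we obtain $\nu=e+O(|x|^{-p})$ for a constant unit vector $e$. By \eqref{eqn:AF}, the same holds for the Euclidean normal. Rotate the chart so that $e=e_3$. Then every blow-down is the plane $\{z=0\}$. Hence, outside a compact set, $\Sigma$ is a single graph with slope $O(|y|^{-p})$, and $\Omega$ lies below it. Extend the graphing function smoothly to $\R^2$.
\end{proof}

The second lemma is the main point. It involves neither minimality nor the sign of $R$. Let $g$ be an asymptotically flat metric on $\R^3$. The area element of the graph of a function $w$ is $F(y,w,Dw)\,dy$, where
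\[
F(x,\xi)=\sqrt{\det\big(g_x(e_a+\xi_ae_3,\,e_b+\xi_be_3)\big)_{a,b=1,2}}\,.
\]
This is a smooth function of $g_{ij}(x)$ and $\xi$. For $\xi$ in a bounded set, the chain rule and \eqref{eqn:AF} give
\begin{gather}
\partial_zF=\tfrac12\,\partial_z(g_{11}+g_{22})+O\big((|\xi|+\langle x\rangle^{-p})\,\langle x\rangle^{-1-p}\big),\label{eqn:first}\\
\partial_z^2F=O(\langle x\rangle^{-2-p}),\qquad\partial_z\partial_\xi F=O(\langle x\rangle^{-1-p}),\qquad\partial_\xi^2F=O(1).\label{eqn:hessian}
\end{gather}
Fix $u\in C^\infty(\R^2)$ satisfying \eqref{eqn:slope}. For a function $v$ on $\R^2$, consider the second difference
\[
Q[v]=F(y,u+v,Du+Dv)+F(y,u-v,Du-Dv)-2F(y,u,Du).
\]
By \eqref{eqn:hessian} and Taylor's theorem,
\begin{equation}\label{eqn:Q}
|Q[v]|\leq C\big(\langle y\rangle^{-2-p}\,v^2+|Dv|^2\big)\qquad\text{if }|Dv|\leq1.
\end{equation}
In particular, $Q[t]$ is integrable for every constant $t$.

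\begin{lemma}\label{lem:translates}
The function $A(t)=\int_{\R^2}Q[t]\,dy$ satisfies $A(t)=-8\pi m\,t+o(t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
In this proof, divergences, fluxes, and integrals are Euclidean. For $U$ as in \eqref{eqn:mass}, the usual expansion of the scalar curvature reads $\Div U=R+O(\langle x\rangle^{-2-2p})$. Since $p>1/2$, this function is integrable over $\R^3$, and its integral is $16\pi m$. Let
\[
V=U+(\partial_3g_{13},\ \partial_3g_{23},\ -\partial_1g_{13}-\partial_2g_{23}).
\]
Then
\[
\Div V=\Div U,\qquad V=O(\langle x\rangle^{-1-p}),\qquad V_3=-\partial_z(g_{11}+g_{22}).
\]
Let $t\geq1$. As $u$ is Lipschitz, we have $|y|+t\leq C\langle x\rangle$ at the points $x=(y,u(y)\pm t)$. At these points, \eqref{eqn:slope} and \eqref{eqn:first} give
\begin{equation}\label{eqn:flux}
V(x)\cdot(-Du,1)=-2\,\partial_zF(x,Du)+O\big(|y|^{-p}(|y|+t)^{-1-p}\big).
\end{equation}
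By scaling, the integral of the error term over $\R^2$ is $O(t^{1-2p})$. Moreover, \eqref{eqn:hessian} allows us to differentiate $A$ under the integral sign:
\[
A'(t)=\int_{\R^2}\big(\partial_zF(y,u+t,Du)-\partial_zF(y,u-t,Du)\big)\,dy.
\]
Apply the divergence theorem to $V$ on $\{|z-u(y)|<t,\ |y|<\rho\}$ and let $\rho\to\infty$. The flux through the side is $O(t\rho^{-p})$ and disappears in the limit. The flux through the top and the bottom is given by \eqref{eqn:flux}. Therefore
\[
\int_{\{|z-u(y)|<t\}}\Div V=-2A'(t)+O(t^{1-2p}).
\]
As $t\to\infty$, the left side tends to $16\pi m$. Hence $A'(t)\to-8\pi m$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\Sigma=\partial\Omega$ be a non-compact area-minimizing boundary, and let $u$ and $\rho_0$ be as in Lemma \ref{lem:end}. Extend the coefficients $g_{ij}$ from $\{|x|\geq\rho_0\}$ to a smooth metric on $\R^3$ in any way. The extension is asymptotically flat with mass $m$. We use it to define $F$, $Q$, and $A$.

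Fix $t$ so large that $|u\pm t|>\rho_0$ on $\{|y|\leq\rho_0\}$. For large $\rho$, let $v(y)=t\,\varphi_\rho(|y|)$. The graphs of $u\pm v$ avoid $\{|x|\leq\rho_0\}$, so they are surfaces in $M$. The regions
\[
\Omega_\pm=\bar B_{\rho_0}\cup\{x:|x|>\rho_0\text{ and }z\leq u(y)\pm v(y)\}
\]
are smooth, contain $\partial M$, and agree with $\Omega$ outside a bounded set. The boundary of $\Omega_+$ is the graph of $u+v$. The boundary of $\Omega_-$ is the graph of $u-v$ together with $S_{\rho_0}$. Both coincide with $\Sigma$ where $|y|\geq\rho^2$. Since $\Sigma$ is area-minimizing,
\[
\int_{\{\rho_0<|y|<\rho^2\}}F(y,u,Du)\,dy\leq\area(S_{\rho_0})+\int_{\{|y|<\rho^2\}}F(y,u\pm v,Du\pm Dv)\,dy.
\]
Adding these two inequalities, we obtain
\[
-c\leq\int_{\{|y|<\rho\}}Q[t]\,dy+\int_{\{\rho<|y|<\rho^2\}}Q[v]\,dy
\]
with a constant $c$ that depends on neither $t$ nor $\rho$. By \eqref{eqn:cutoff} and \eqref{eqn:Q}, the last integral is $O\big(t^2(\rho^{-p}+1/\log\rho)\big)$. Letting $\rho\to\infty$ with $t$ fixed, we conclude that
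\[
A(t)\geq-c\qquad\text{for all large }t.
\]
Lemma \ref{lem:translates} now gives $m\leq0$. By Theorem \ref{thm:pmt}, $(M,g)$ is isometric to Euclidean $\R^3$. \qed

\begin{remark}
In the proof that $m\leq0$, the assumption $R\geq0$ served only to give a quick proof of Lemma \ref{lem:end}. M.~Eichmair and T.~Koerber \cite[Section 2]{EK} show, with no condition on the sign of $R$, that the ends of a properly embedded stable minimal surface with quadratic area growth are graphs with slope $O(|y|^{-q})$ for every $q<p$. Using their result with some $q>1/2$, our argument gives a stronger statement: an asymptotically flat three-manifold with $m>0$ contains no non-compact area-minimizing boundary, whatever the sign of its scalar curvature.
\end{remark}

\begin{remark}
Several ideas behind Lemma \ref{lem:translates} have precedents. That the mass controls the mean curvature of distant coordinate planes in the Schwarzschild case underlies the barrier construction in \cite{SY}. The freedom to evaluate \eqref{eqn:mass} on surfaces other than spheres goes back to R.~Bartnik \cite{Bartnik}. Related calculations are made on cylinders by H.~Bray, D.~Kazaras, M.~Khuri, and D.~Stern \cite{BKKS}, and on cubes by P.~Miao \cite{Miao}. L.~Brewin \cite{Brewin} expresses the mass through the rate of change of area of large closed surfaces. In \cite{CCE}, positive mass is used to show that large coordinate balls are good competitors in the isoperimetric problem. We are not aware of an earlier use of a pair of translates to prove Theorem \ref{thm:main}.
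\end{remark}

\appendix

\section{}\label{sec:am}

We follow the conventions of \cite{CE}. Attach an open collar to each component of $\partial M$. A \emph{region} is a properly embedded three-dimensional submanifold with boundary of the enlarged manifold that contains these collars. We omit the collars from the notation. The boundary $\Sigma\subset M$ of a region $\Omega$ is \emph{area-minimizing} if
\[
\area(\Sigma\cap B_{2\rho})\leq\area(\partial\Omega'\cap B_{2\rho})
\]
whenever $\rho>1$ and $\Omega'$ is a region that agrees with $\Omega$ outside $B_\rho$. Such a surface is two-sided and minimal. By the maximum principle, its unbounded components are disjoint from $\partial M$, so they are stable.

The following fact is standard; cf.\ \cite[Section 6]{EM}. The results about perimeter minimizers used in its proof can be found in \cite{Giusti,Simon}.

\begin{lemma}\label{lem:blowdown}
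Let $\Sigma=\partial\Omega$ be a non-compact area-minimizing boundary in an asymptotically flat $(M,g)$. Then $\area(\Sigma\cap B_\rho)=O(\rho^2)$. Every sequence $\lambda_k\to\infty$ has a subsequence along which $\lambda_k^{-1}\Sigma$ converges in $C^2_{\mathrm{loc}}(\R^3\setminus\{0\})$, with multiplicity one, to a plane through the origin.
\end{lemma}

\begin{proof}
By smooth approximation, competitors of locally finite perimeter are allowed. Comparison with $\Omega\cup\bar B_\rho$ gives $\area(\Sigma\cap B_\rho)\leq\area(S_\rho)=O(\rho^2)$.

The metrics $g_{ij}(\lambda_kx)$ converge to $\delta_{ij}$ in $C^2_{\mathrm{loc}}(\R^3\setminus\{0\})$. By the compactness theorem for minimizers, a subsequence of $\lambda_k^{-1}\Omega$ converges to a set $E$ that minimizes Euclidean perimeter in $\R^3\setminus\{0\}$. The perimeter of $E$ in $\{|x|<r\}$ is $O(r^2)$, so $E$ also minimizes across the origin. The boundary of a perimeter minimizer in $\R^3$ is a plane or empty. By De Giorgi's regularity theorem and Schauder estimates, $\lambda_k^{-1}\Sigma$ converges to $\partial E$ in $C^2_{\mathrm{loc}}(\R^3\setminus\{0\})$ with multiplicity one.

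Large coordinate spheres are strictly convex, so the compact components of $\Sigma$ lie in a fixed bounded set. Thus $\Sigma$ has an unbounded component, which meets $S_\rho$ for all large $\rho$. It follows that $\partial E$ meets every sphere centered at the origin, and so is a plane through the origin.
\end{proof}

\end{document}
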